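\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

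\title[Regular factor rings of enveloping algebras]{Homologically regular factor rings of semi-simple enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quotient of the enveloping algebra of a complex semi-simple Lie algebra by an arbitrary two-sided ideal. We prove that the localization of $A$ at a regular central character has finite global dimension if and only if the center of $A$ is smooth there, $A$ is flat over its center there, and the fiber belongs to an explicit finite list. We also compute this global dimension. At an arbitrary central character we show that finite global dimension forces the center to be normal and generically regular. As an application we classify the factor rings of finite global dimension among those with finite dimensional center, and among those without singular central characters.
\end{abstract}

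\maketitle

\section{Introduction and statement of the results}\label{s1}

The enveloping algebra $U$ of a complex semi-simple Lie algebra $\g$ has global dimension $\dim\g$. Its factor rings behave much less uniformly. Already for $\mathfrak{sl}_2$ an infinite dimensional primitive factor can have global dimension $1$, $2$ or $\infty$, see \cite{St}. For general $\g$, a minimal primitive factor has finite global dimension if its central character is regular \cite{HS}, and infinite global dimension otherwise \cite{JS}. The positive result rests on the localization theorem of \cite{BB}, which also applies to differential operators on partial flag varieties. In the other direction, the subcategories of the BGG category $\cO$ attached to Kazhdan--Lusztig cells give rise to categories of infinite homological dimension, see \cite{MS}.

This leads to the problem of deciding, for an arbitrary two-sided ideal $I$, whether $A=U/I$ has finite global dimension. Such a ring need not be semiprime, and no localization theorem is available for it. Its center $Z_A$ is a quotient of the center $Z$ of $U$. The scheme $Y=\mathrm{Spec}\,Z_A$ may be singular or non-reduced, and $A$ need not be flat over it. The problem is local on $Y$, and in this article we solve it at every regular central character.

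To state the answer, let $\lambda$ be a dominant regular weight and $\Delta(\lambda)$ the Verma module with highest weight $\lambda-\rho$. Let $\Pi_\lambda$ be the basis of the integral root system of $\lambda$. For $J\subset\Pi_\lambda$ denote by $I_J(\lambda)$ the annihilator of
\begin{displaymath}
\Delta(\lambda)\Big/\sum_{\alpha\in J}\Delta(s_\alpha\lambda).
\end{displaymath}
These are the primitive ideals occurring in the Duflo sum formula of \cite{GJ}. Let $N$, $N_\lambda$ and $N_J$ be the numbers of positive roots of $\g$, of the integral root system, and of its subsystem with basis $J$. Our main result is the following.

\begin{theorem}\label{tmain}
Let $I$ be any proper ideal of $U$ and $A=U/I$. Let $\chi\in Y$ be a central character with kernel $\m\subset Z$, and $A_\m$ the corresponding localization of $A$.
\begin{enumerate}[$($a$)$]
\item\label{tmain.1} Assume $\chi=\chi_\lambda$ with $\lambda$ dominant and regular. Then $A_\m$ has finite global dimension if and only if $Y$ is smooth at $\chi$, the algebra $A_\m$ is flat over its center, and $I+\m U=I_J(\lambda)$ for some $J\subset\Pi_\lambda$. In this case
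\begin{displaymath}
\gldim A_\m=\dim_\chi Y+N+N_\lambda-2N_J .
\end{displaymath}
\item\label{tmain.2} Let $\chi$ be arbitrary. If $A_\m$ has finite global dimension, then $Y$ is normal at $\chi$, and regular characters are dense in the component of $Y$ through $\chi$.
\end{enumerate}
\end{theorem}

In particular, away from singular characters, regularity of $A$ is inherited by its center and by all its fibers. Both conclusions fail for general algebras over a commutative ring, as one sees from skew group rings and from hereditary orders. The theorem gives a complete classification when $Y$ is finite or contains no singular character, see Corollary~\ref{cor}. The only case in which we do not obtain a criterion is that of a singular character lying on a component of positive dimension. There the answer must take a different form: for $I=0$ the algebra is regular while its singular fibers are not.

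Part \eqref{tmain.2} combines a theorem of Lenzing on traces \cite{Le} with a formula of Bernstein \cite{Be}. Traces of this kind were studied for minimal primitive factors in \cite{Po}. For part \eqref{tmain.1} we estimate the length of a resolution of $A$ from both sides. The upper bound comes from powers of an ample class on a partial flag variety. The lower bound comes from the rigid dualizing complex of \cite{YZ}, more precisely from the fact that it is a complex of $A$-modules on both sides. The two bounds are compatible only if $A$ is as large as its $\tau$-invariant allows.

Section~\ref{s2} fixes notation and recalls the results that we use. Section~\ref{s3} deals with traces and proves Theorem~\ref{tmain}\eqref{tmain.2}. In Section~\ref{s4} we work with one regular central character, and in Section~\ref{s5} we pass to families and prove Theorem~\ref{tmain}\eqref{tmain.1}. Global consequences and examples are collected in Section~\ref{s6}.

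\section{Ideals and Harish-Chandra bimodules}\label{s2}

\subsection{Conventions}\label{s2.1}

Fix a triangular decomposition of $\g$, with Cartan subalgebra $\h$, positive roots $\Phi^+\subset\Phi$ and Weyl group $W$. We identify $Z$ with the $W$-invariant polynomials on $\h^*$, so that $\chi_\lambda(z)=z(\lambda)$. Put $\Phi_\lambda=\{\alpha\in\Phi:\langle\lambda,\alpha^\vee\rangle\in\mathbb{Z}\}$ and let $W_\lambda$ be its Weyl group. A weight $\lambda$ is \emph{dominant} if $\langle\lambda,\alpha^\vee\rangle\geq 0$ for all positive $\alpha\in\Phi_\lambda$. It is \emph{regular} if it is orthogonal to no root.

The algebra $U$ is free over $Z$, and its isotypic components for the adjoint action are finitely generated over $Z$. Hence $Z_A=A^\g=Z/(I\cap Z)$, and the isotypic components of $A$ are finitely generated over $Z_A$. The Chevalley anti-involution $\sigma$ fixes $Z$ pointwise. Modules are left modules unless stated otherwise. For Noetherian rings the left, right and weak global dimensions coincide, so $\gldim A$ is the supremum of the numbers $\gldim A_\m$.

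The letter $E$ always denotes a finite dimensional $\g$-module. For a bimodule $X$, the space $E\otimes X$ carries the diagonal left action and the right action coming from $X$. By \cite{Ko}, the left action of $z\in Z$ on $E\otimes U$ is annihilated by the polynomial
\begin{equation}\label{ekostant}
\prod_{\kappa}\big(t-z(\,\cdot+\kappa)\big)\in Z[t],
\end{equation}
where $\kappa$ runs through the weights of $E$ and the coefficients act on the right.

Let $\Bbbk$ be an algebraically closed extension of $\C$ of the same cardinality. Then $\Bbbk\cong\C$ as an abstract field. Since $\g$ is defined over $\mathbb{Q}$, all our statements apply to $U_\Bbbk=U(\g\otimes\Bbbk)$ as well.

\subsection{Category $\cO$}\label{s2.2}

Let $\lambda$ be dominant and regular, $\m=\ker\chi_\lambda$ and $U_\lambda=U/\m U$. Let $\cO_\lambda$ be the block of $\cO$ with simple modules $L(w\lambda)$, $w\in W_\lambda$, and put $L=L(\lambda)$. We refer to \cite{Hu,Ja} for the standard facts below.

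By \cite{So1}, the block $\cO_\lambda$ is equivalent to the principal block of a semi-simple Lie algebra $\g'$ with root system $\Phi_\lambda$, compatibly with the labelling of simple and Verma modules. For $K\subset\Pi_\lambda$ and $x\in W_\lambda$ with $x^{-1}K\subset\Phi^+$ put
\begin{displaymath}
M_K(x\lambda)=\Delta(x\lambda)\Big/\sum_{\alpha\in K}\Delta(s_\alpha x\lambda).
\end{displaymath}
This corresponds to a parabolic Verma module for $\g'$. So it has a BGG resolution with $i$-th term
\begin{equation}\label{ebgg}
\bigoplus_{w\in W_K,\ \ell(w)=i}\Delta(wx\lambda).
\end{equation}
The module $\Delta(w\lambda)$ has a projective resolution of length $\ell(w)$ which involves only the projective covers $P(y\lambda)$ with $y\leq w$. The global dimension of $\cO_\lambda$ is $2N_\lambda$.

For $\alpha\in\Pi_\lambda$ choose a dominant $\mu$ such that $\mu-\lambda$ is integral and $\alpha$ is the only positive root orthogonal to $\mu$. Let $E_\alpha$ be the simple module with extremal weight $\mu-\lambda$. This is the only weight $\kappa$ of $E_\alpha$ with $\lambda+\kappa\in W\mu$. The translation functor $T_\alpha$ takes the summand of $E_\alpha\otimes{}_-$ with generalized central character $\chi_\mu$. We write $\theta_\alpha$ for the corresponding self-adjoint wall-crossing functor. It kills $L$, and $\theta_\alpha L(s_\alpha\lambda)$ has simple top and simple socle, both isomorphic to $L(s_\alpha\lambda)$.

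\subsection{Bimodules and ideals}\label{s2.3}

Let $\cH_\lambda$ be the category of finitely generated bimodules which are killed by $\m$ on the right and by a power of $\m$ on the left, and whose adjoint action is locally finite with weights in the root lattice. By \cite[Theorem~5.9]{BG}, the functor ${}_-\otimes_U\Delta(\lambda)$ is an equivalence $\cH_\lambda\to\cO_\lambda$. Its inverse is the functor $\mathcal{L}(\Delta(\lambda),{}_-)$ of locally finite linear maps. The projective objects of $\cH_\lambda$ are summands of bimodules $E\otimes U_\lambda$, and hence are projective right $U_\lambda$-modules.

In particular, $I\mapsto I\Delta(\lambda)$ is an isomorphism from the lattice of ideals containing $\m U$ to the lattice of submodules of $\Delta(\lambda)$. Write $I_J=I_J(\lambda)$ and
\begin{displaymath}
A_J=U/I_J,\qquad B=A_{\Pi_\lambda}.
\end{displaymath}
Then $A_J$ corresponds to $M_J(\lambda)$, and $B$ is the unique simple quotient of $U_\lambda$. The ideal $I_J$ is primitive by \cite{GJ}, hence prime and $\sigma$-stable. From \eqref{ebgg} one gets $\GK A_J=2(N-N_J)$ and
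\begin{equation}\label{emult}
\dim\Hom_\g(E,A_J)=\sum_{w\in W_J}\sgn(w)\dim E_{w\lambda-\lambda}.
\end{equation}

For a proper ideal $I\supset\m U$ one has $T_\alpha(U/I)=0$ if and only if $I\supset I_{\{\alpha\}}$, if and only if $L(s_\alpha\lambda)$ does not occur in $\Delta(\lambda)/I\Delta(\lambda)$. The set $\tau(I)$ of these $\alpha$ is the \emph{$\tau$-invariant} of $I$. Thus $I\supset I_J$ if and only if $J\subset\tau(I)$, and $\tau(\sigma(I))=\tau(I)$.

\subsection{Dimensions of $U_\lambda$}\label{s2.4}

The associated graded algebra of $U_\lambda$ is Gorenstein of dimension $2N$. Therefore, see \cite{Bj}, every finitely generated module $M\neq 0$ satisfies
\begin{equation}\label{ecm}
\begin{gathered}
\min\{i:\Ext^i_{U_\lambda}(M,U_\lambda)\neq 0\}=2N-\GK M,\\
\GK\Ext^i_{U_\lambda}(M,U_\lambda)\leq 2N-i .
\end{gathered}
\end{equation}
This holds over any field of characteristic zero. For regular $\lambda$ the global dimension of $U_\lambda$ is finite by \cite[Theorem~3.9]{HS}. By Gabber's inequality \cite[Chapter~9]{KL}, every non-zero module has dimension at least $\frac12\GK B=N-N_\lambda$, and $L$ has exactly this dimension. So \eqref{ecm} gives
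\begin{equation}\label{egl}
\gldim U_\lambda=\pd_{U_\lambda}L=N+N_\lambda .
\end{equation}

\section{Traces}\label{s3}

\subsection{Bernstein's formula}\label{s3.1}

A bimodule endomorphism of $E\otimes U$ is an invariant element of $\End(E)\otimes U$, so its matrix trace lies in $Z$. Let $\tr_E(z)$ be the trace of the left action of $z\in Z$, and put $\Lambda=\prod_{\alpha\in\Phi^+}\alpha^\vee$. The formula of \cite{Be} reads
\begin{equation}\label{ebern}
\Lambda(\xi)\tr_E(z)(\xi)=\sum_\kappa\dim E_\kappa\cdot(\Lambda z)(\xi+\kappa).
\end{equation}
Indeed, for integral $\xi$ deep in the dominant chamber this is the computation of the trace of $z$ on $E\otimes L(\xi)$ by Weyl's dimension formula, and such $\xi$ are Zariski dense.

\subsection{Translation in families}\label{s3.2}

Let $\lambda$ be dominant and regular. Let $S$ be a complete Noetherian local $\C$-algebra with residue field $\C$, and let $\xi\in\h^*\otimes S$ have residue zero. Put $U_S=U\otimes_ZS$, where $z$ acts on $S$ as $z(\lambda+\xi)$. By \eqref{ekostant}, the algebra $Z\otimes S$ acts on $E_\alpha\otimes U_S$ through a finite $S$-algebra, which is a product of local ones. Let
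\begin{displaymath}
e_\alpha\in\End(E_\alpha)\otimes U_S
\end{displaymath}
be the idempotent belonging to $\chi_\mu$. It is compatible with local base change, and for $S=\C$ it defines $T_\alpha$.

\begin{lemma}\label{lidem}
The matrix trace of $e_\alpha$ is a unit multiple of $\langle\xi,\alpha^\vee\rangle\in S$.
\end{lemma}

\begin{proof}
We claim that the trace equals $\Lambda(\mu+\xi)/\Lambda(\lambda+\xi)$. It suffices to check this for finite dimensional $S$. Then $e_\alpha$ is the left action of any $z\in Z$ which, to a sufficiently high order, equals $1$ at $\chi_\mu$ and $0$ at the remaining characters $\chi_{\lambda+\kappa}$. Evaluate \eqref{ebern} at $\lambda+\xi$. Only $\kappa=\mu-\lambda$ contributes, which proves the claim. Finally, $\alpha^\vee$ is the only factor of $\Lambda$ which vanishes at $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}\eqref{tmain.2}}\label{s3.3}

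The projection $A\to Z_A$ along $[\g,A]$ is $Z_A$-linear and vanishes on all commutators. Assume that $A_\m$ has finite global dimension. Then an endomorphism $\varphi$ of a finitely generated right $A_\m$-module has a trace in $(Z_A)_\m$: lift $\varphi$ to a finite resolution by finitely generated projectives, take the alternating sum of Hattori--Stallings traces, and apply the projection. This trace commutes with central localization and is additive on short exact sequences. Hence it vanishes if $\varphi$ is nilpotent. This is Lenzing's theorem \cite{Le}.

\begin{proposition}\label{psing}
If $I\cap Z=\ker\chi_\mu$ with $\mu$ singular, then $\gldim U/I=\infty$.
\end{proposition}

\begin{proof}
We construct a nilpotent endomorphism of a free module with non-zero trace. Order $\C$ lexicographically, and choose $\mu$ in its orbit so that $\langle\mu,\alpha^\vee\rangle\geq 0$ for all $\alpha\in\Phi^+$. Then $\mu+\rho$ is regular. Let $W^0$ be the stabilizer of $\mu$, let $\Lambda^0$ be the product of the positive coroots vanishing at $\mu$, and put $m=\deg\Lambda^0\geq 1$.

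Let $E$ be simple with highest weight $\rho$. Suppose that $\kappa$ is a weight of $E$ with $\mu+\kappa\in W(\mu+\rho)$. Then
\begin{displaymath}
(\kappa,\kappa)+2(\mu,\kappa)=(\rho,\rho)+2(\mu,\rho),
\end{displaymath}
while $(\kappa,\kappa)\leq(\rho,\rho)$ and $(\mu,\kappa)\leq(\mu,\rho)$. So $\kappa=w\rho$ with $(\mu-w^{-1}\mu,\rho)=0$. As $\mu-w^{-1}\mu$ is a non-negative combination of simple roots, we get $w\in W^0$.

Below, congruences are taken modulo terms of order greater than $m$ in $\xi$. The map $\h^*\to\h^*/W$ is \'etale at $\mu+\rho$. Hence there is $z\in Z$ with
\begin{displaymath}
(\Lambda z)(\mu+\rho+\xi)\equiv\Lambda^0(\xi),\qquad z(\mu+\kappa+\xi)\equiv 0
\end{displaymath}
for all weights $\kappa\notin W^0\rho$ of $E$. Both $\Lambda z$ and $\Lambda^0$ are anti-invariant under $W^0$. So \eqref{ebern} gives
\begin{displaymath}
\Lambda(\mu+\xi)\tr_E(z)(\mu+\xi)\equiv|W^0|\,\Lambda^0(\xi),
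\end{displaymath}
and therefore $\tr_E(z)(\mu)\neq 0$. On the other hand, $z$ vanishes at all points $\mu+\kappa$. By \eqref{ekostant} it acts nilpotently on the free right module $E\otimes U/I$.
\end{proof}

Now let $A_\m$ have finite global dimension. An element $z\in(Z_A)_\m$ has trace $z$ on $A_\m$, so $(Z_A)_\m$ is reduced. Let $F$ be its total ring of fractions and let $u\in F$ be integral over it. The submodule of $A_\m\otimes F$ generated by the powers of $u$ is finitely generated, and $u$ acts on it. The trace of $u$ lies in $(Z_A)_\m$, and localizing to $F$ shows that it equals $u$. Thus $(Z_A)_\m$ is normal, and $F$ is a field.

The localization $A_\m\otimes F$ has finite global dimension. So has its extension to the algebraic closure of $F$, because finite separable extensions and directed unions do not increase the weak dimension. By Proposition~\ref{psing} the central character of this algebra is regular. This completes the proof.\qed

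\section{Regular central characters}\label{s4}

Throughout this section $\lambda$ is dominant and regular.

\subsection{Extensions}\label{s4.1}

Let $P_w\in\cH_\lambda$ correspond to $P(w\lambda)$, so that $P_1=U_\lambda$. For $w\neq 1$ the bimodule $P_w$ is a summand of a composition of wall-crossing functors applied to $U_\lambda$, following a reduced expression of $w$. Therefore
\begin{equation}\label{ekill}
P_w\otimes_{U_\lambda}A_J=0\qquad\text{for }1\neq w\in W_J .
\end{equation}
Taking $J=\Pi_\lambda$ shows that every object of $\cH_\lambda$ which is a right $B$-module is a direct sum of copies of $B$.

Let $X\in\cH_\lambda$ correspond to $M\in\cO_\lambda$. A minimal projective resolution of $X$ and \eqref{ekill} give isomorphisms of bimodules
\begin{equation}\label{etor}
\begin{gathered}
\Tor_i^{U_\lambda}(X,B)\cong B\otimes\Ext^i_\cO(M,L)^*,\\
\Ext^i_{U_\lambda^\op}(X,B)\cong B\otimes\Ext^i_\cO(M,L).
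\end{gathered}
\end{equation}
In the second one, $\Ext^i_\cO(M,L)$ is the space of classes commuting with the left action of $U$. In particular, $C=\Ext^*_\cO(L,L)$ is a subalgebra of $\Ext^*_{U_\lambda^\op}(B,B)$.

Extensions in the principal block of $\g'$ are computed by relative cohomology with respect to its Cartan subalgebra (Delorme's theorem, see \cite{CM}). So $C$ is the cohomology of the flag variety of $\g'$. It is generated by $C^2$, and $\dim C^2=|\Pi_\lambda|$. For $K\subset\Pi_\lambda$ let $C_K$ be the cohomology of the flag variety of the corresponding Levi subalgebra. This is a quotient of $C$, with one dimensional top component in degree $2N_K$. Shapiro's lemma and Kostant's theorem on the cohomology of the nilradical give an isomorphism of $C$-modules
\begin{equation}\label{ecyc}
\Ext^*_\cO(M_K(x\lambda),L)\cong C_K^{*-\ell(x)} .
\end{equation}
The kernel of $C^2\to C_K^2$ is the second cohomology of the partial flag variety of type $K$. This variety has dimension $N_\lambda-N_K$, and its cohomology embeds in $C$.

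\begin{lemma}\label{llift}
Let $I\supset\m U$ be a proper ideal and $J=\tau(I)$. Then the map
\begin{displaymath}
\Ext^i_{U/I}(B,B)\to\Ext^i_{U_\lambda}(B,B)
\end{displaymath}
is non-zero for $i=2(N_\lambda-N_J)$, and its target vanishes for $i>2N_\lambda$.
\end{lemma}

\begin{proof}
Replacing $I$ by $\sigma(I)$, we may work with right modules. The vanishing follows from \eqref{etor}.

The only simple modules which extend $L$ are the $L_\alpha=L(s_\alpha\lambda)$, $\alpha\in\Pi_\lambda$, and the extension spaces are one dimensional. Let $\zeta_\alpha\in C^2$ be the Yoneda product $L\to L_\alpha[1]\to L[2]$. The Ext-algebra of the simple modules in $\cO_\lambda$ is generated in degree one by \cite{BGS}. So the $\zeta_\alpha$ span $C^2$ and hence form a basis.

Let $\alpha\notin J$. Then $\Ext^1_\cO(M_J(\lambda),L_\alpha)=0$, since $L_\alpha$ is not a quotient of the kernel of $\Delta(\lambda)\to M_J(\lambda)$. Hence $\zeta_\alpha$ maps to zero in $C_J$. By dimension, these $\zeta_\alpha$ span the kernel of $C^2\to C_J^2$. Some linear combination $\zeta$ of them is therefore ample on the partial flag variety, and $\zeta^{N_\lambda-N_J}\neq 0$.

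It remains to lift $\zeta_\alpha$, for $\alpha\notin J$, to $U/I$. The module $L_\alpha$ occurs in $\Delta(\lambda)/I\Delta(\lambda)$. So the bimodules corresponding to $L_\alpha$ and to $\theta_\alpha L_\alpha$ are killed by $I$ on the right. Let $Q$ be the non-split extension with top $L_\alpha$ and socle $L$. We have $\theta_\alpha Q\cong\theta_\alpha L_\alpha$, so adjunction gives a non-zero map $\theta_\alpha L_\alpha\to Q$. It is surjective because $L$ is not in the top of $\theta_\alpha L_\alpha$. Dually, the opposite extension embeds in $\theta_\alpha L_\alpha$. Thus both extensions defining $\zeta_\alpha$ are extensions of right $U/I$-modules.
\end{proof}

\subsection{Cohomology operators}\label{s4.2}

We use the degree two operators of \cite{Ei} in the following form. Let $f=(f_1,\dots,f_c)$ be a regular sequence in $Z$ contained in $\m$, and $R=U/(f)$. The kernel of $U/(f)^2\to R$ is the bimodule $R^c$. For $\nu\in\h^*$, push this extension out along the vector of derivatives $(\partial_\nu f_i(\lambda))_i$. The result is a square zero extension of $R$ by $R$. Its Hochschild class
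\begin{displaymath}
\eta_\nu:R\to R[2]
\end{displaymath}
is a morphism in the derived category of $R$-bimodules. It acts naturally on complexes of left or right $R$-modules, and on a derived tensor product over $R$ the two actions agree. On a module it acts by the obstruction to lifting that module to the extension.

If $f$ generates $\m$, then $R=U_\lambda$, and the extension is $U_S$ for $S=\C[\varepsilon]/(\varepsilon^2)$ and $\xi=\varepsilon\nu$. For general $f$, the projection $R\to U_\lambda$ lifts to a morphism of extensions. So the action of $\eta_\nu$ on a $U_\lambda$-module is compatible with restriction to $R$. The next lemma is close in spirit to the computation of the Hochschild cohomology of $U_\lambda$ in \cite{So2}.

\begin{lemma}\label{lgen}
The actions of the $\eta_\nu$ on the right $U_\lambda$-module $B$ lie in $C^2$ and span it.
\end{lemma}

\begin{proof}
By naturality they commute with left multiplications, so we get a linear map $\h^*\to C^2$. Suppose that $\nu$ is in its kernel. Then $B$ lifts to a right $U_S$-module $\tilde B$ which is flat over $S=\C[\varepsilon]/(\varepsilon^2)$.

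For $\alpha\in\Pi_\lambda$ the matrix $e_\alpha$ vanishes over $B$, as $T_\alpha B=0$. Being idempotent, it also acts as zero on row vectors over the self-extension $\tilde B$. So its entries annihilate $\tilde B$. By Lemma~\ref{lidem}, so does $\varepsilon\langle\nu,\alpha^\vee\rangle$, whence $\langle\nu,\alpha^\vee\rangle=0$. The map $\h^*\to C^2$ thus has rank at least $|\Pi_\lambda|=\dim C^2$.
\end{proof}

For each $K\subset\Pi_\lambda$ we can now fix a homogeneous polynomial $\varpi_K$ in the $\eta_\nu$, of cohomological degree $2N_K$, with non-zero image in $C_K$. By \eqref{etor} and \eqref{ecyc}, the projection $\pi:A_J\to B$ satisfies
\begin{equation}\label{etop}
\varpi_J\,\pi\neq 0\quad\text{in}\quad\Ext^{2N_J}_{U_\lambda}(A_J,B).
\end{equation}
We obtain this first for right modules, and then for left modules by applying $\sigma$.

\subsection{A splitting}\label{s4.3}

\begin{proposition}\label{psplit}
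\begin{enumerate}[$($a$)$]
\item\label{psplit.1} Let $X\in\cH_\lambda$ correspond to $M_K(x\lambda)$, and let $I$ be an ideal with $\m U\subset I$ and $IX=0$. Then a shift of $B$ is a direct summand of $X\Lo_{U_\lambda}B$ in the derived category of $U/I$-modules.
\item\label{psplit.2} The bimodule $A_J[2N_J]$ is a direct summand of $A_J\Lo_{U_\lambda}A_J$ in the derived category of $A_J$-bimodules.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{psplit.1} Put $T=X\Lo_{U_\lambda}B$ and $d=\ell(x)+2N_K$. By \eqref{etor} and \eqref{ecyc}, the cohomology of $T$ lies between the degrees $-d$ and $-\ell(x)$, and is isomorphic to $B$ in both extreme degrees. Truncation and $\varpi_K$ give morphisms
\begin{displaymath}
B[d]\longrightarrow T\overset{\varpi_K}{\longrightarrow}T[2N_K]\longrightarrow B[d]
\end{displaymath}
of complexes of $U/I$-$B$-bimodules. Applying $\RHom_{B^\op}({}_-,B)$ turns the composition into multiplication by $\varpi_K$ from degree $\ell(x)$ to degree $d$ of $\Ext^*_{U_\lambda^\op}(X,B)$. This is non-zero by \eqref{ecyc}. So the composition is an isomorphism.

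\eqref{psplit.2} By \eqref{ebgg}, a minimal projective resolution of $A_J$ in $\cH_\lambda$ has length at most $2N_J$ and involves only the $P_w$ with $w\in W_J$. By \eqref{ekill}, the cohomology of $A_J\Lo_{U_\lambda}A_J$ in degree $-i$ is $A_J\otimes(C_J^i)^*$. As before, $\varpi_J$ gives a bimodule endomorphism of $A_J[2N_J]$ which factors through this complex. It is a scalar. Tensoring with $B$ over $A_J$ and using the proof of \eqref{psplit.1} shows that the scalar is non-zero.
\end{proof}

\begin{corollary}\label{cfiber}
We have $\gldim A_J=N+N_\lambda-2N_J$.
\end{corollary}

\begin{proof}
Let $M\neq 0$ be an $A_J$-module. By Proposition~\ref{psplit}\eqref{psplit.2}, the complex $M[2N_J]$ is a summand of $A_J\Lo_{U_\lambda}M$. So $\pd_{A_J}M+2N_J\leq\pd_{U_\lambda}M$. The opposite inequality holds because $\pd_{U_\lambda}A_J\leq 2N_J$, which we saw for right modules and which transfers by $\sigma$. Now apply \eqref{egl}, noting that $L$ is an $A_J$-module.
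\end{proof}

\section{Families}\label{s5}

\subsection{Spreading out the $\tau$-invariant}\label{s5.1}

Let $A=U/I$ and $\chi=\chi_\lambda$ be as in Theorem~\ref{tmain}\eqref{tmain.1}, and put $J=\tau(I+\m U)$. Let $S$ be the completion of $Z_A$ at $\m$. Since $\h^*\to\h^*/W$ is \'etale at $\lambda$, the map $Z\to S$ has the form $z\mapsto z(\lambda+\xi)$ with $\xi$ as in Subsection~\ref{s3.2}. The algebra $\hat A=A\otimes_{Z_A}S$ is a quotient of $U_S$.

A \emph{geometric point} is a $\C$-algebra map $S\to\Bbbk$ with $\Bbbk$ as in Subsection~\ref{s2.1}. Every prime of $(Z_A)_\m$ lies under the kernel of such a map. Write $\lambda_\Bbbk$ and $\xi_\Bbbk$ for the images of $\lambda+\xi$ and $\xi$, and put $A_\Bbbk=\hat A\otimes_S\Bbbk\neq 0$. As $S$ is local, an integral value of a coroot on $\lambda_\Bbbk$ must equal its value on $\lambda$. So $\lambda_\Bbbk$ is dominant and regular, and
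\begin{equation}\label{eroots}
\Phi_{\lambda_\Bbbk}=\{\alpha\in\Phi_\lambda:\langle\xi_\Bbbk,\alpha^\vee\rangle=0\}.
\end{equation}
Let $R_J$ be the quotient of $U_S$ by the ideal generated by the entries of all $e_\alpha$, $\alpha\in J$.

\begin{lemma}\label{lspread}
\begin{enumerate}[$($a$)$]
\item\label{lspread.1} The algebra $\hat A$ is a quotient of $R_J$.
\item\label{lspread.2} At every geometric point we have $J\subset\Pi_{\lambda_\Bbbk}$ and $R_J\otimes_S\Bbbk=U_\Bbbk/I_J(\lambda_\Bbbk)$. The adjoint multiplicities of this algebra do not depend on the point.
\item\label{lspread.3} If $S$ is a domain, then $R_J$ is free over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in J$. Over $\hat A$, the entries of $e_\alpha$ lie in $\m\hat A$. By idempotence they lie in $\m^n\hat A$ for all $n$. They vanish because $\hat A$ is a direct sum of finitely generated $S$-modules. This proves \eqref{lspread.1}.

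By Lemma~\ref{lidem} we now get $\langle\xi,\alpha^\vee\rangle=0$. So $\alpha$ belongs to $\Phi_{\lambda_\Bbbk}$, and it is simple there since it is simple in $\Phi_\lambda$. The weight $\lambda_\Bbbk+\mu-\lambda$ is dominant, and $\alpha$ is the only positive root orthogonal to it. By \eqref{ekostant}, the specialization of $e_\alpha$ projects onto the corresponding central character, that is, it defines $T_\alpha$ for $\lambda_\Bbbk$. Hence $R_J\otimes_S\Bbbk$ is the largest quotient of $U_S\otimes_S\Bbbk$ killed by all $T_\alpha$, $\alpha\in J$, as claimed. The multiplicities are given by \eqref{emult}, and $w\lambda_\Bbbk-\lambda_\Bbbk=w\lambda-\lambda$ for $w\in W_J$. This proves \eqref{lspread.2}.

Finally, a finitely generated module over a local domain is free if its generic and special ranks agree. This gives \eqref{lspread.3}.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{tmain}\eqref{tmain.1}}\label{s5.2}

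We need a standard estimate.

\begin{lemma}\label{lfibers}
Let $\Gamma$ be a Noetherian ring which is flat over a regular central subring $Q$. Then $\gldim\Gamma$ is at most the supremum $d$ of the numbers $\hgt\p+\gldim(\Gamma\otimes_Q\kappa(\p))$, where $\p\in\mathrm{Spec}\,Q$.
\end{lemma}

\begin{proof}
By change of rings, modules over $\Gamma\otimes_Q\kappa(\p)$ have flat dimension at most $d$ over $\Gamma$. Suppose that some $\Gamma$-module $M$ has larger flat dimension, and choose it with maximal annihilator $\p$ in $Q$. If $ab\in\p$ with $a,b\notin\p$, then $aM$ and $M/aM$ have larger annihilators, which is impossible. So $\p$ is prime. The kernel and cokernel of $M\to M\otimes_Q\kappa(\p)$ are directed unions of modules with larger annihilators. Hence $M$ has flat dimension at most $d$, a contradiction.
\end{proof}

Assume that the three conditions of the theorem hold, and put $r=\dim_\chi Y$. By Lemma~\ref{lspread}, each $A_\Bbbk$ is a quotient of $U_\Bbbk/I_J(\lambda_\Bbbk)$. By flatness the two have the same adjoint multiplicities, so they are equal. Corollary~\ref{cfiber} and \eqref{eroots} show that all geometric fibers, and hence all fibers, have global dimension at most $N+N_\lambda-2N_J$. Lemma~\ref{lfibers} gives the required upper bound for $\gldim A_\m$. It is attained, since $\pd_{A_\m}M=\pd_{A_J}M+r$ for non-zero $A_J$-modules $M$ by the Rees change of rings theorem.\qed

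\subsection{Smoothness of the center}\label{s5.3}

From now on we assume that $A_\m$ has finite global dimension. By Theorem~\ref{tmain}\eqref{tmain.2}, the ring $(Z_A)_\m$ is normal, so $S$ is a domain. Replacing $A$ by its image in $A_\m$, we may assume that $Y$ is an irreducible variety.

\begin{proposition}\label{pflat}
There is an $\hat A$-module $\hat X$, free over $S$, such that $X=\hat X/\m\hat X$ is the bimodule in $\cH_\lambda$ corresponding to some $M_K(x\lambda)$.
\end{proposition}

\begin{proof}
Let $\Bbbk$ be the algebraic closure of the fraction field of $S$. By \eqref{eroots}, $\Phi_{\lambda_\Bbbk}$ is a parabolic subsystem of $\Phi_\lambda$. Choose $x\in W_\lambda$ which maps its basis onto a subset $K\subset\Pi_\lambda$. Then $x^{-1}K\subset\Phi^+$, and $x\lambda_\Bbbk$ is dominant and regular with integral basis $K$.

Write $\Delta_S$ for Verma modules with coefficients in $S$. For $\alpha\in K$ the value of $\alpha^\vee$ on $x(\lambda+\xi)$ is a positive integer. So the Shapovalov element \cite[4.12]{Hu} defines a map $\Delta_S(s_\alpha x(\lambda+\xi))\to\Delta_S(x(\lambda+\xi))$, which is non-zero at every geometric point. Let $M$ be the cokernel of the sum of these maps. Its special fiber is $M_K(x\lambda)$ and its generic fiber is $L(x\lambda_\Bbbk)$. By \eqref{ebgg}, their corresponding weight spaces have equal dimensions. So the weight spaces of $M$ are free over $S$.

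The annihilator of $L(x\lambda_\Bbbk)$ is the unique maximal ideal of $U_\Bbbk$ with central character $\chi_{\lambda_\Bbbk}$. Since $A_\Bbbk\neq 0$, it contains $I$. As $M$ embeds in its generic fiber, $M$ is an $\hat A$-module.

Let $\hat X$ consist of those $S$-linear maps $\Delta_S(\lambda+x\xi)\to M$ which are locally finite for the adjoint action. It is an $\hat A$-module through $M$, its adjoint weights lie in the root lattice, and
\begin{displaymath}
\Hom_\g(E,\hat X)=\Hom_{U\otimes S}(\Delta_S(\lambda+x\xi),E^*\otimes M).
\end{displaymath}
Take $E$ with weights in the root lattice. As in Subsection~\ref{s3.2}, the module $E^*\otimes M$ has a direct summand belonging to $\chi$. Modulo $\m$ this summand lies in $\cO_\lambda$, so it has no weights above that of the generator of $\Delta_S(\lambda+x\xi)$. The right hand side is therefore the corresponding weight space of the summand. It is free over $S$, and its formation commutes with reduction modulo $\m$. Hence $\hat X$ is free and $X=\mathcal{L}(\Delta(\lambda),M_K(x\lambda))$.
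\end{proof}

\begin{corollary}\label{csmooth}
The variety $Y$ is smooth at $\chi$.
\end{corollary}

\begin{proof}
Tensoring with $\hat X$ and restricting to $S$ give maps
\begin{displaymath}
\Ext^i_S(\C,\C)\to\Ext^i_{\hat A}(X,X)\to\Ext^i_S(X,X).
\end{displaymath}
Their composition is injective, because $\hat X$ is free and non-zero. By flatness of the completion, the middle term is $\Ext^i_{A_\m}(X,X)$. It vanishes for large $i$, so $S$ is regular.
\end{proof}

\subsection{The upper bound}\label{s5.4}

Let $c$ be the codimension of $Y$ in $\mathrm{Spec}\,Z$. Choose a regular sequence $f_1,\dots,f_c\in I\cap Z$ which generates this ideal locally at $\m$. Generic linear combinations of a set of generators have both properties. Put $R=U/(f)$. Then $R_\m$ is flat over $(Z_A)_\m$, and its geometric fibers are minimal primitive factors with regular central characters. By Lemma~\ref{lfibers} and \eqref{egl}, it has finite global dimension.

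\begin{proposition}\label{pupper}
The bimodules $\Tor^R_i(A,B)$ and $\Tor^R_i(B,A)$ are direct sums of copies of $B$, and they vanish for $i>2N_J$.
\end{proposition}

\begin{proof}
Replacing $I$ by $\sigma(I)$ replaces $A$ by $A^\op$ and changes neither $R$ nor $J$. So it suffices to consider $\Tor^R_i(A,B)$. Resolve $A$ by bimodules $E\otimes R$, where $E$ has weights in the root lattice. These are free right $R$-modules. Since $Z$ is central, the Tor groups are killed by $\m$ on the left. So they lie in $\cH_\lambda$ and are right $B$-modules. By Subsection~\ref{s4.1} they are sums of copies of $B$. Let $q$ be maximal with $\Tor^R_q(A,B)\neq 0$.

Let $\mathsf{K}$ be the Koszul dg algebra on a regular system of parameters of $(Z_A)_\m$. Put $\mathsf{R}=R_\m\otimes\mathsf{K}$ and $\mathsf{A}=A_\m\otimes\mathsf{K}$, with tensor products over $(Z_A)_\m$. We have a commutative square of dg algebras
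\begin{displaymath}
\xymatrix{
\mathsf{R}\ar[r]\ar[d]_{\simeq}&\mathsf{A}\ar[d]\\
U_\lambda\ar[r]&A/\m A
}
\end{displaymath}
in which the left arrow is a quasi-isomorphism.

We claim that $\Ext^i_{\mathsf{A}}(B,B)=0$ for large $i$. The module $\hat X$ is flat over $(Z_A)_\m$, so $\mathsf{A}\otimes_{A_\m}\hat X$ is quasi-isomorphic to $X$. Hence
\begin{displaymath}
\Ext^i_{\mathsf{A}}(X,B)\cong\Ext^i_{A_\m}(\hat X,B)=0\qquad\text{for }i\gg 0 .
\end{displaymath}
The left $U_\lambda$-module $B$ has a finite resolution by finitely generated projectives. So $X\Lo_{U_\lambda}B$ lies in the thick subcategory generated by $X$ in the derived category of $A/\m A$. By Proposition~\ref{psplit}\eqref{psplit.1}, so does $B$. Restricting to $\mathsf{A}$ proves the claim.

Let $e$ be maximal with $\Ext^e_{\mathsf{A}}(B,B)\neq 0$. The map of Lemma~\ref{llift} for the ideal $I+\m U$ factors through $\Ext^*_{\mathsf{A}}(B,B)$. Therefore
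\begin{displaymath}
e\geq 2(N_\lambda-N_J).
\end{displaymath}
On the other hand, put $T=\mathsf{A}\Lo_{\mathsf{R}}B$. Then $H^{-i}(T)=\Tor_i^R(A,B)$, and these groups are sums of copies of $B$. Truncating $T$ at its lowest cohomology, and using the maximality of $e$, we obtain
\begin{displaymath}
\Ext^{e+q}_{U_\lambda}(B,B)\cong\Ext^{e+q}_{\mathsf{A}}(T,B)\cong\Ext^e_{\mathsf{A}}(H^{-q}(T),B)\neq 0 .
\end{displaymath}
So $e+q\leq 2N_\lambda$ by Lemma~\ref{llift}. The two inequalities give $q\leq 2N_J$.
\end{proof}

\subsection{The dualizing complex}\label{s5.5}

We use the following case of \cite[Theorem~6.17]{YZ}. Every quotient $R$ of $U$ has a rigid dualizing complex $\omega_R$, which is a bounded complex of $R$-bimodules. For a further quotient $A$ of $R$ there is an isomorphism $\omega_A\cong\RHom_R(A,\omega_R)$ in the derived category of $R$-bimodules. Moreover, $\omega_U\cong U[\dim\g]$ by \cite{Ye}.

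For our $R$, the Koszul resolution shows that $\omega_R$ has only one non-zero cohomology and that $\omega_R\cong R[\dim\g-c]$. Consequently, there is a bounded complex $D$ \emph{of $A$-bimodules} with
\begin{displaymath}
D\cong\RHom_R(A,R)
\end{displaymath}
as complexes of $R$-bimodules. As $R_\m$ has finite global dimension, we have $D\Lo_RM\cong\RHom_R(A,M)$ for all $R_\m$-modules $M$.

\begin{proposition}\label{plower}
We have $\Ext_R^{2N_J}(A,R)_\m\neq 0$.
\end{proposition}

\begin{proof}
Put $j=2N_J$. By Proposition~\ref{pupper}, the cohomology groups of $B\Lo_RA$ are free $B$-modules and vanish below degree $-j$. By adjunction, $\Ext^i_R(A,B)=0$ for $i>j$.

Let $\pi_A:A\to B$ be the projection. By Lemma~\ref{lspread}, the algebra $R_J$ is free over $S$, surjects onto $\hat A$, and has special fiber $A_J$. So we have maps
\begin{displaymath}
\Ext^j_R(A,B)\cong\Ext^j_{U_S}(\hat A,B)\to\Ext^j_{U_S}(R_J,B)\cong\Ext^j_{U_\lambda}(A_J,B).
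\end{displaymath}
Regard $\varpi_J$ as an operator over $R$. It acts on $B$ compatibly with restriction, by Subsection~\ref{s4.2}. So these maps send $\varpi_J\pi_A$ to $\varpi_J\pi$, and \eqref{etop} gives $\varpi_J\pi_A\neq 0$. Thus $j$ is the top cohomological degree of $D\Lo_RB$.

The right $A$-module structure on $D$ gives a commutative square
\begin{displaymath}
\xymatrix{
H^j(D\Lo_RA_\m)\ar[r]\ar[d]&H^j(D\Lo_AA_\m)\ar[d]\\
H^j(D\Lo_RB)\ar[r]^{\beta}&H^j(D\Lo_AB).
}
\end{displaymath}
We claim that $\beta$ is bijective. We have $D\Lo_RB\cong D\Lo_A(A\Lo_RB)$. By Proposition~\ref{pupper}, there is a triangle
\begin{displaymath}
Q\to A\Lo_RB\to B\to Q[1]
\end{displaymath}
in which $Q$ is bounded and its cohomology consists of sums of copies of $B$ in negative degrees. In particular, $D\Lo_AB$ cannot be zero. Let $t$ be its top cohomological degree. Then $D\Lo_AQ$ has no cohomology in degrees $\geq t$. So $D\Lo_RB\to D\Lo_AB$ is an isomorphism on cohomology in degrees $\geq t$. Hence $t=j$, and the claim follows.

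The upper left corner of the square is $\Ext^j_R(A,A_\m)$. It contains the class obtained by applying $\varpi_J$ to the canonical map $A\to A_\m$. By naturality, the left arrow sends this class to $\varpi_J\pi_A$, and $\beta(\varpi_J\pi_A)\neq 0$. So the upper right corner is non-zero, and this corner is $\Ext^j_R(A,R)_\m$.
\end{proof}

\subsection{Proof of necessity in Theorem~\ref{tmain}\eqref{tmain.1}}\label{s5.6}

Let $j_0$ be minimal with $H=\Ext_R^{j_0}(A,R)_\m\neq 0$. Then $j_0\leq 2N_J$ by Proposition~\ref{plower}. Let $\p$ be an associated prime of the $(Z_A)_\m$-module $H$. Put $h=\hgt\p$ and
\begin{displaymath}
g=2N-\GK_{\kappa(\p)}\big(A\otimes_{Z_A}\kappa(\p)\big).
\end{displaymath}
By Lemma~\ref{lspread} we have $g\geq 2N_J$.

Let $\mathsf{K}_\p$ be the Koszul complex on a regular system of parameters of $(Z_A)_\p$, and consider
\begin{displaymath}
\RHom_{R_\p}(A_\p\otimes\mathsf{K}_\p,R_\p).
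\end{displaymath}
By the minimality of $j_0$, its cohomology in degree $j_0$ is $\Hom(\kappa(\p),H_\p)\neq 0$. On the other hand, each homology module $M$ of $A_\p\otimes\mathsf{K}_\p$ is finitely generated over $A\otimes_{Z_A}\kappa(\p)$. By change of rings and \eqref{ecm},
\begin{displaymath}
\Ext^i_{R_\p}(M,R_\p)\cong\Ext^{i-h}_{R_\p/\p R_\p}(M,R_\p/\p R_\p)=0\qquad\text{for }i<h+g .
\end{displaymath}
These modules sit in non-negative homological degrees. We conclude that
\begin{displaymath}
h+2N_J\leq h+g\leq j_0\leq 2N_J .
\end{displaymath}
Hence $\p=0$ and $g=2N_J$.

Let $\Bbbk$ be the algebraic closure of the fraction field of $S$. We have shown that the quotient $A_\Bbbk$ of $U_\Bbbk/I_J(\lambda_\Bbbk)$ has the same Gelfand--Kirillov dimension as that algebra. A proper quotient of a prime Noetherian algebra has smaller dimension \cite[Chapter~3]{KL}, so the two coincide. The kernel of $R_J\to\hat A$ is therefore a torsion $S$-module. It is zero by Lemma~\ref{lspread}\eqref{lspread.3}.

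Thus $\hat A=R_J$. It follows that $A_\m$ is flat over its center and that $A/\m A=A_J$. Together with Corollary~\ref{csmooth}, this completes the proof of Theorem~\ref{tmain}.\qed

\section{Applications}\label{s6}

\subsection{Global classification}\label{s6.1}

\begin{corollary}\label{cor}
Let $I$ be a proper ideal of $U$ and $A=U/I$.
\begin{enumerate}[$($a$)$]
\item\label{cor.1} Assume that $Z_A$ is finite dimensional. Then $A$ has finite global dimension if and only if $I$ is a finite intersection of ideals of the form $I_J(\lambda)$ with pairwise different regular central characters.
\item\label{cor.2} Assume that $Y$ contains no singular character. Then $A$ has finite global dimension if and only if $Y$ is smooth, $A$ is flat over $Z_A$, and every closed fiber has the form $U/I_J(\lambda)$.
\end{enumerate}
In both cases, if $A$ has finite global dimension, then it is a finite direct product of prime rings.
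\end{corollary}

\begin{proof}
In case \eqref{cor.1}, the algebra $A$ is the product of its localizations. By Theorem~\ref{tmain}\eqref{tmain.2}, a factor of finite global dimension has center $\C$ and a regular central character. Now apply Theorem~\ref{tmain}\eqref{tmain.1}.

Claim \eqref{cor.2} follows from Theorem~\ref{tmain}\eqref{tmain.1}, since the local global dimensions, when finite, are bounded by $\dim Y+2N$.

For the last statement we may assume that $Y$ is connected. By flatness, $A$ embeds in its geometric generic fiber. This fiber is prime by Subsection~\ref{s5.2}, and it is spanned by $A$ over its center. Hence $A$ is prime.
\end{proof}

In particular, among all factor rings of $U_\lambda$, exactly $2^{|\Pi_\lambda|}$ non-zero ones have finite global dimension if $\lambda$ is regular, and none has if $\lambda$ is singular. Taking $J=\Pi_\lambda$, a simple quotient of $U$ has global dimension $N-N_\lambda$ if its central character is regular, and infinite global dimension otherwise.

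\subsection{Examples}\label{s6.2}

For $\g=\mathfrak{sl}_2$ every non-zero ideal meets $Z$ non-trivially. So Corollary~\ref{cor}\eqref{cor.1}, together with $U$ itself, lists all factor rings of finite global dimension.

For $\g=\mathfrak{sl}_2\times\mathfrak{sl}_2$ let $c_i\in Z$ be the square of the $i$-th simple coroot. The algebra $U/(c_1c_2-1)$ is flat over a smooth curve of regular characters, and all its fibers have $J=\varnothing$. The largest value of $N_\lambda$ is $2$, attained at $c_1=c_2=1$. So this algebra has global dimension $5$.

For the same $\g$, let $I$ be the intersection of the kernels of the two projections $U\to U(\mathfrak{sl}_2)$. Both components of $U/I$ have global dimension $3$. However, $Y$ is a union of two lines meeting at the trivial central character. By Theorem~\ref{tmain}, the global dimension of $U/I$ is infinite.

\end{document}
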